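\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the dichotomy for DMNLS]{A short proof of the global
existence versus blowup dichotomy for the dispersion managed NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi, Hong and Lee which separates
global existence from finite time blowup for the equation
\[
i\partial_tu+\px^2u+\int_0^1e^{-ir\px^2}\big(|e^{ir\px^2}u|^{p-1}e^{ir\px^2}u\big)\,dr=0,
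\qquad p>9.
\]
Blowup follows from one differential inequality, derived directly for $H^1$
solutions of finite variance. The extremizer that sets the threshold is obtained
from the convexity of $|z|^{p+1}$. The proof uses no higher regularity theory,
no approximation of solutions and no profile decomposition.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Cauchy problem for the dispersion managed
nonlinear Schr\"odinger equation (NLS) on the line,
\begin{equation}\label{NLS}
\begin{cases}
\ \displaystyle i\partial_tu+\px^2u
+\int_0^1e^{-ir\px^2}\big(|e^{ir\px^2}u|^{p-1}e^{ir\px^2}u\big)\,dr=0,\\[1ex]
\ u(0,\cdot)=u_0 .
\end{cases}
\end{equation}
Also called the Gabitov--Turitsyn equation, it is the averaged model for pulses
in an optical fiber whose dispersion alternates rapidly between large positive
and large negative values, see \cite{GT,ZGJT}. We take the average dispersion to
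be positive, which is the focusing case, and normalize it to one.

The problem is locally well-posed in $H^1(\R)$, with conserved mass and energy
\[
M[f]=\|f\|_{L^2}^2,\qquad
E[f]=\frac12\|\px f\|_{L^2}^2-\frac1{p+1}\int_0^1\|e^{ir\px^2}f\|_{L^{p+1}}^{p+1}\,dr,
\]
and for $p<9$ every solution is global, see \cite{CHuL}. For $p>9$, Choi, Hong
and Lee \cite{CHoL} found a dichotomy like the one known for the classical NLS
\cite{Weinstein,HR}. Its threshold comes from the
Gagliardo--Nirenberg--Strichartz inequality
\begin{equation}\label{GNS}
\|e^{ir\px^2}f\|_{L^{p+1}_{r,x}(\R^2)}^{p+1}
\le\calC_p\,\|f\|_{L^2}^{\frac{p+7}2}\|\px f\|_{L^2}^{\frac{p-5}2},
\qquad f\in H^1(\R),
\end{equation}
in which $\calC_p$ denotes the best constant. We reprove both of their theorems.

\begin{theorem}[Critical element, \cite{CHoL}]\label{thm:Q}
Let $p\ge9$. Then $0<\calC_p<\infty$, and there is a nonzero $Q\in H^1(\R)$ which
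gives equality in \eqref{GNS} and solves
\begin{equation}\label{EL}
-\px^2Q+Q-\int_\R e^{-ir\px^2}\big(|e^{ir\px^2}Q|^{p-1}e^{ir\px^2}Q\big)\,dr=0 .
\end{equation}
The best constant does not change if $r$ is restricted to $[0,1]$ in \eqref{GNS}.
\end{theorem}

Let $E_\infty$ be defined like $E$, with the $r$-integral taken over $\R$.

\begin{theorem}[Global versus blowup criteria, \cite{CHoL}]\label{thm:main}
Let $p>9$ and $\alpha=\frac{p+7}{p-9}$, and let $Q$ be any function as in
Theorem~\ref{thm:Q}. Assume that $u_0\in H^1(\R)$ satisfies
\begin{equation}\label{below}
E[u_0]M[u_0]^\alpha<E_\infty[Q]M[Q]^\alpha ,
\end{equation}
and let $u$ be the maximal solution of \eqref{NLS}, defined on
$I=(-T_{\min},T_{\max})$. Write
$\Lambda[f]=\|\px f\|_{L^2}\|f\|_{L^2}^\alpha$.
\begin{enumerate}
\item[(i)] If $\Lambda[u_0]<\Lambda[Q]$, then $\Lambda[u(t)]<\Lambda[Q]$ for all
$t\in I$, and $I=\R$.
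\item[(ii)] If $\Lambda[u_0]>\Lambda[Q]$, then $\Lambda[u(t)]>\Lambda[Q]$ for all
$t\in I$. If in addition $xu_0\in L^2(\R)$, then $T_{\min}<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Kawakami and Murphy \cite{KM} observed that a reflection symmetry then gives
$T_{\max}<\infty$ as well. We recall their argument in Remark~\ref{rem:forward}.
\end{remark}

The blowup proof in \cite{CHoL} adapts Glassey's method \cite{Glassey}. It
rests on two virial computations for solutions in the weighted space $H^{3,3}$.
It therefore needs a local theory in that space, persistence of this regularity,
continuous dependence on the data, and a limiting argument. Kowalski
\cite{Kowalski} treats the virial estimate in all dimensions for Schwartz data.
The function $Q$ is constructed in \cite{CHoL} from a profile decomposition, a
splitting lemma of Brezis--Lieb type and an algebraic inequality that excludes
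dichotomy.

Our argument is also of virial type, but it needs none of these tools. The
points are as follows.

First, along a given $H^1$ solution, $e^{-it\px^2}u(t)$ solves a \emph{linear}
ordinary differential equation whose coefficient is a bounded operator on
$\Sigma=\{f\in H^1:xf\in L^2\}$. So for $u_0\in\Sigma$ it is a $C^1$ curve in
$\Sigma$, and we may differentiate along the solution itself. This replaces the
whole regularization procedure.

Second, it is enough to differentiate one quantity once, namely the
pseudoconformal energy centered at the time at which the variance is to be
estimated. The pseudoconformal law goes back to Ginibre and Velo \cite{GV}, and
Ozawa \cite{Ozawa} showed how to derive such laws for the classical NLS without
approximating the solution. The computation closest to ours is the identity that
Kawakami and Murphy \cite[Lemma~5.1]{KM} used to prove scattering for the
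defocusing version of \eqref{NLS}. The observation that the boundary term in $r$
has a favorable sign is due to \cite{CHoL}.

Third, by convexity, the weak limit of a normalized maximizing sequence for
\eqref{GNS} solves the Euler--Lagrange equation, whether or not the sequence is
compact. Testing the equation against the limit shows that nothing was lost.
Translating to get a nonzero limit is an idea of Lieb \cite{Lieb}, and deriving
the equation for the weak limit is in the spirit of \cite{BL} and of the Nehari
manifold method. Related existence proofs, based on the Brezis--Lieb lemma, can
be found in \cite{BFV,FVV}.

Apart from textbook analysis we use two results: the $H^1$ local theory, which is
needed to state Theorem~\ref{thm:main}, and the Strichartz estimate
\eqref{Strichartz}.

Section~\ref{sec:local} contains the local theory and Section~\ref{sec:virial}
the virial estimate. Theorems~\ref{thm:Q} and~\ref{thm:main} are proved in
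Sections~\ref{sec:Q} and~\ref{sec:main}, respectively.

\medskip
\noindent\textbf{Notation.}
Throughout, $p\ge9$ and
\[
k=\tfrac{p-5}2\ge2,\qquad \ell=\tfrac{p+7}2=k+6,\qquad q=p+1=k+\ell .
\]
We write $\|\cdot\|$ for the $L^2(\R)$ norm, $(f,g)=\re\int_\R f\bar g\,dx$,
$U_r=e^{ir\px^2}$ and $F(z)=|z|^{p-1}z$. We also set
\[
N(f)=\int_0^1U_{-r}F(U_rf)\,dr,\qquad
P[f]=\frac1q\int_0^1\|U_rf\|_{L^q}^q\,dr .
\]
Thus \eqref{NLS} reads $\partial_tu=i\px^2u+iN(u)$, and
$E[f]=\frac12\|\px f\|^2-P[f]$. The space $\Sigma$ carries the norm
$\|f\|_{H^1}+\|xf\|$.

\section{Preliminary local theory}\label{sec:local}

We start from the result of Choi, Hundertmark and Lee.

\begin{theorem}[{\cite[Theorem 1.3]{CHuL}}]\label{thm:LWP}
For each $u_0\in H^1(\R)$, the problem \eqref{NLS} has a unique maximal solution
$u\in C(I;H^1)$, where $I=(-T_{\min},T_{\max})\ni0$. Mass and energy are
conserved, and $\|u(t)\|_{H^1}\to\infty$ as $t$ approaches a finite endpoint
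of $I$.
\end{theorem}

Let $J_\sigma=x+2i\sigma\px$ for $\sigma\in\R$. Taking Fourier transforms gives
\begin{equation}\label{commute}
U_rJ_\sigma=J_{\sigma+r}U_r .
\end{equation}
In particular $xU_r=U_rJ_{-r}$, so $U_r$ is a strongly continuous group on
$\Sigma$.

\begin{lemma}[Persistence of finite variance]\label{lem:Sigma}
If $u_0\in\Sigma$, then $w(t)=U_{-t}u(t)$ belongs to $C^1(I;\Sigma)$, and
$w'(t)=iU_{-t}N(u(t))$.
\end{lemma}

\begin{proof}
Let $X$ be $H^1$ or $\Sigma$. Since $H^1\subset L^\infty$, we have
$\|ag\|_X\lesssim\|a\|_{H^1}\|g\|_X$. The function $z\mapsto|z|^{p-1}$ is $C^2$
and vanishes at $0$, so $|U_ru(t)|^{p-1}$ is continuous in $(t,r)$ with values
in $H^1$. Hence
\[
L(t)g=i\int_0^1U_{-t-r}\big(|U_ru(t)|^{p-1}\,U_{t+r}g\big)\,dr
\]
defines a strongly continuous, locally bounded family of linear operators on $X$.
By Picard iteration, the linear problem $g'=L(t)g$, $g(0)=u_0$, has exactly one
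solution in $C^1(I;X)$. For $X=H^1$ this solution is $w$, by Duhamel's formula
and $L(t)w(t)=iU_{-t}N(u(t))$. The solution for $X=\Sigma$ is also a solution in
$H^1$, so it equals $w$.
\end{proof}

\section{Virial estimate}\label{sec:virial}

The only computation we need concerns the free flow.

\begin{lemma}\label{lem:free}
Let $f\in\Sigma$, $v=U_rf$ and $h(r)=\frac1q\|v\|_{L^q}^q$. Then $h\in C^1(\R)$,
and for every $\sigma\in\R$,
\begin{align}
\big(i\px F(v),\px v\big)&=h'(r),\label{free1}\\
\big(iJ_\sigma F(v),J_\sigma v\big)&=2(p-1)\sigma h(r)+4\sigma^2h'(r).\label{free2}
\end{align}
\end{lemma}

\begin{proof}
For Schwartz $f$ we have $h'=(F(v),i\px^2v)=(i\px F(v),\px v)$. After integration
in $r$, both sides are continuous in $f\in H^1$. This gives $h\in C^1$ and
\eqref{free1}. Next, expanding $J_\sigma$ and using $(ixF(v),xv)=0$,
\[
\big(iJ_\sigma F(v),J_\sigma v\big)
=2\sigma\big(xF(v),\px v\big)-2\sigma\big(\px F(v),xv\big)+4\sigma^2h'.
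\]
Pointwise, $\re(F(v)\px\bar v)=\frac1q\px|v|^q$ and
$\re(\bar v\,\px F(v))=\frac pq\px|v|^q$. Since $x|v|^q\in W^{1,1}(\R)$, the two
inner products on the right equal $-h$ and $-ph$, respectively.
\end{proof}

The following is the estimate of \cite[Proposition~3.1]{CHoL}, now proved
directly in $\Sigma$.

\begin{proposition}\label{prop:virial}
Let $u_0\in\Sigma$ and $K[f]=\|\px f\|^2-kP[f]$. For $0<T<T_{\min}$,
\[
\|xu(-T)\|^2\le\|xu_0\|^2+4T(xu_0,i\px u_0)+8\int_{-T}^0(t+T)K[u(t)]\,dt .
\]
\end{proposition}

\begin{proof}
For $t\in[-T,0]$ put $\tau=t+T\ge0$ and
\[
G(t)=\|J_\tau u(t)\|^2-4\tau^2\|\px u(t)\|^2=\|xu(t)\|^2+4\tau\big(xu(t),i\px u(t)\big).
\]
By \eqref{commute}, $G=\|J_Tw\|^2-4\tau^2\|\px w\|^2$. So Lemma~\ref{lem:Sigma}
shows that $G$ is $C^1$, with
\[
G'=2\big(iJ_\tau N(u),J_\tau u\big)-8\tau^2\big(i\px N(u),\px u\big)-8\tau\|\px u\|^2 .
\]
Fix $t$, take $f=u(t)$ in Lemma~\ref{lem:free}, and let $\sigma=\tau+r$. By
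\eqref{commute} and the unitarity of $U_r$, the two inner products are the
integrals over $r\in[0,1]$ of \eqref{free2} and \eqref{free1}. We integrate by
parts in $r$. The weight $\sigma^2-\tau^2$ vanishes at $r=0$, and
$4(p-1)-16=8k$, so
\begin{align*}
G'&=\int_0^1\Big(4(p-1)\sigma h+8(\sigma^2-\tau^2)h'\Big)\,dr-8\tau\|\px u\|^2\\
&=8(2\tau+1)h(1)+8k\int_0^1\sigma h\,dr-8\tau\|\px u\|^2 .
\end{align*}
Since $h\ge0$, $\sigma\ge\tau\ge0$ and $\int_0^1h\,dr=P[u]$, we obtain
$G'\ge-8\tau K[u]$. Integrate this over $[-T,0]$.
\end{proof}

\section{Proof of Theorem \ref{thm:Q}}\label{sec:Q}

Write $Uf(r,x)=U_rf(x)$ and, for nonzero $f\in H^1$,
\[
S(f)=\|Uf\|_{L^q(\R^2)}^q,\qquad W(f)=\frac{S(f)}{\|f\|^\ell\|\px f\|^k},
\qquad\text{so that}\quad\calC_p=\sup W .
\]
We use the one-dimensional Strichartz estimate \cite[Theorem~2.3.3]{Cazenave}
\begin{equation}\label{Strichartz}
\int_\R\|U_rf\|_{L^\infty}^4\,dr\lesssim\|f\|^4 .
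\end{equation}
Together with $\|g\|_{L^\infty}^2\le\|g\|\|\px g\|$, it gives
\begin{equation}\label{refined}
S(f)\le\|f\|^2\int_\R\|U_rf\|_{L^\infty}^{p-1}\,dr
\lesssim\|f\|^6\|Uf\|_{L^\infty(\R^2)}^{p-5}\le\|f\|^\ell\|\px f\|^k .
\end{equation}
Thus $0<\calC_p<\infty$. Since
$\|F(g)\|_{H^1}\lesssim\|g\|_{L^\infty}^{p-1}\|g\|_{H^1}$, the same bound shows
that $N_\infty(f)=\int_\R U_{-r}F(U_rf)\,dr$ converges absolutely in $H^1$.

\begin{lemma}[Weak limits of maximizing sequences]\label{lem:weak}
Let $A,B>0$. Suppose that $\|f_n\|^2=A$, $\|\px f_n\|^2=B$, $W(f_n)\to\calC_p$
and $f_n\rightharpoonup g$ in $H^1$. Then, with $D=\calC_pA^{\ell/2}B^{k/2}$,
\[
\frac qD\,N_\infty(g)=\frac\ell A\,g-\frac kB\,\px^2g\qquad\text{in }H^{-1}.
\]
\end{lemma}

\begin{proof}
Fix $\eta\in H^1$. For each $(r,x)$, the map $f\mapsto U_rf(x)$ is a bounded
linear functional on $H^1$. So $F(Uf_n)\to F(Ug)$ pointwise. This sequence is
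bounded in $L^{q/p}(\R^2)$, hence it also converges weakly there. As
$U\eta\in L^q(\R^2)$, it follows that
$(N_\infty(f_n),\eta)\to(N_\infty(g),\eta)$.

For every $\veps\in\R$, the convexity of $|z|^q$ and \eqref{GNS} give
\[
S(f_n)+q\veps\,(N_\infty(f_n),\eta)\le S(f_n+\veps\eta)
\le\calC_p\|f_n+\veps\eta\|^\ell\,\|\px f_n+\veps\px\eta\|^k .
\]
Letting $n\to\infty$, we get
\begin{multline*}
D+q\veps\,(N_\infty(g),\eta)\\
\le\calC_p\big(A+2\veps(g,\eta)+\veps^2\|\eta\|^2\big)^{\ell/2}
\big(B+2\veps(\px g,\px\eta)+\veps^2\|\px\eta\|^2\big)^{k/2}.
\end{multline*}
The two sides agree at $\veps=0$, so their derivatives agree there. That is,
$q(N_\infty(g),\eta)=D\big(\frac\ell A(g,\eta)+\frac kB(\px g,\px\eta)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Since $k+\ell>2$, there is $c>0$ such that $A=\ell c$ and $B=kc$ give $D=qc$.
Replacing $f$ by $\mu f(\lambda\,\cdot)$, with $\mu,\lambda>0$, multiplies
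$\|f\|^2$, $\|\px f\|^2$ and $S(f)$ by $\mu^2\lambda^{-1}$, $\mu^2\lambda$ and
$\mu^q\lambda^{-3}$, and so preserves $W$. Hence there is a maximizing sequence
with $\|f_n\|^2=A$ and $\|\px f_n\|^2=B$.

As $S(f_n)\to D>0$, the middle inequality in \eqref{refined} gives points
$(r_n,x_n)$ with $\liminf|U_{r_n}f_n(x_n)|>0$. Replace $f_n$ by
$U_{r_n}f_n(\cdot+x_n)$, which changes none of the three quantities above, and
pass to a subsequence with $f_n\rightharpoonup Q$ in $H^1$. Then
$Q(0)=\lim f_n(0)\ne0$. By Lemma~\ref{lem:weak}, $N_\infty(Q)=Q-\px^2Q$, which is
\eqref{EL}.

The numbers $a=\|Q\|^2/A$ and $b=\|\px Q\|^2/B$ lie in $(0,1]$. Testing
\eqref{EL} against $Q$ and using \eqref{GNS} and $k,\ell\ge2$, we find
\[
c(\ell a+kb)=S(Q)\le D\,a^{\ell/2}b^{k/2}\le c(\ell+k)\,ab .
\]
Thus $\ell a(1-b)+kb(1-a)\le0$, which forces $a=b=1$. Then $S(Q)=D$, that is,
$W(Q)=\calC_p$.

For the last assertion, let $f=U_{-1/2}[Q(\lambda\,\cdot)]$. By scaling,
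\[
\frac{\int_0^1\|U_rf\|_{L^q}^q\,dr}{\|f\|^\ell\|\px f\|^k}
=\frac{\int_{-\lambda^2/2}^{\lambda^2/2}\|U_rQ\|_{L^q}^q\,dr}{\|Q\|^\ell\|\px Q\|^k},
\]
and the right side increases to $\calC_p$ as $\lambda\to\infty$.
\end{proof}

We do not need $Q$ to be unique, because of the following identities.

\begin{lemma}[Norm identities]\label{lem:norms}
Every $Q$ as in Theorem~\ref{thm:Q} satisfies
$S(Q)/q=\|\px Q\|^2/k=\|Q\|^2/\ell$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:weak} for the constant sequence $f_n=Q$, together with \eqref{EL},
gives
\[
\frac q{S(Q)}\,(Q-\px^2Q)=\frac\ell{\|Q\|^2}\,Q-\frac k{\|\px Q\|^2}\,\px^2Q .
\]
By the Fourier transform, $Q$ and $\px^2Q$ are linearly independent, so we may
compare coefficients.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Now $k>2$ and $\alpha(k-2)=\ell$, so \eqref{GNS} reads
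$S(f)\le\calC_p\Lambda[f]^{k-2}\|\px f\|^2$, with equality for $Q$.
Lemma~\ref{lem:norms} then gives
\begin{equation}\label{threshold}
\calC_p\Lambda[Q]^{k-2}=\frac qk,\qquad
E_\infty[Q]M[Q]^\alpha=\Big(\frac12-\frac1k\Big)\Lambda[Q]^2 .
\end{equation}
Suppose that $\Lambda[u(t)]=\Lambda[Q]$ for some $t\in I$. Then
$P[u(t)]\le\frac1qS(u(t))\le\frac1k\|\px u(t)\|^2$, and the conservation laws give
\[
E[u_0]M[u_0]^\alpha\ge\Big(\frac12-\frac1k\Big)\Lambda[u(t)]^2=E_\infty[Q]M[Q]^\alpha,
\]
contrary to \eqref{below}. Hence the continuous function
$\Lambda[u(t)]-\Lambda[Q]$ keeps its sign on $I$. This proves the inequalities in
(i) and (ii). In case (i), either $u\equiv0$ or mass conservation turns the
inequality into a bound on $\|u(t)\|_{H^1}$. So $I=\R$ by Theorem~\ref{thm:LWP}.

In case (ii), we use $K[f]=kE[f]-(\frac k2-1)\|\px f\|^2$ and \eqref{threshold}
to get
\begin{align*}
K[u(t)]M[u_0]^\alpha
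&=kE[u_0]M[u_0]^\alpha-\Big(\frac k2-1\Big)\Lambda[u(t)]^2\\
&<k\Big(E[u_0]M[u_0]^\alpha-E_\infty[Q]M[Q]^\alpha\Big).
\end{align*}
By \eqref{below}, there is $\delta>0$ with $K[u(t)]\le-\delta$ for all $t\in I$.
If $xu_0\in L^2$, Proposition~\ref{prop:virial} yields
\[
0\le\|xu_0\|^2+4T(xu_0,i\px u_0)-4\delta T^2\qquad\text{for all }0<T<T_{\min}.
\]
The right side is negative for large $T$, so $T_{\min}<\infty$.
\end{proof}

\begin{remark}[Blowup in both directions, \cite{KM}]\label{rem:forward}
The map $Rf=U_{-1}\bar f$ preserves $\Sigma$ and satisfies
$U_rRf=\overline{U_{1-r}f}$. The substitution $r\mapsto1-r$ shows that
$N(Rf)=RN(f)$ and $P[Rf]=P[f]$. Hence $R[u(-t)]$ is the maximal solution with
data $Ru_0$, and $Ru_0$ has the same $M$, $E$ and $\Lambda$ as $u_0$. Applying
Theorem~\ref{thm:main}\,(ii) to this solution gives $T_{\max}<\infty$ under the
same hypotheses.
\end{remark}

\end{document}
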